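# Sharp Threshold for Haar Randomization in a Periodically Driven Spinor Bose-Einstein Condensate

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the regular-to-chaotic transition behind chaos-assisted turbulence in a spin-1 condensate, for a noiseless sinusoidal drive in a slow-sweep limit. If the mean rf detuning $|\delta_0|$ is below the modulation amplitude $D$, every smooth ensemble of spin states approaches the Haar ensemble in all moments. The rate is exponential and proportional to $p(1-p)$ up to bounded factors, where $p$ is a Landau-Zener probability. The randomization persists on time average, even when the infinite-time limit is taken first. If $|\delta_0|>D$, invariant tori fill almost all of phase space and preserve the magnetization forever. We also determine the scale on which the threshold is rounded, and we show that the same threshold governs the growth of long-wavelength spin textures.

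---

Turbulence is usually sustained by stirring a fluid at some length scale. A superfluid with spin offers another route, because a spatially uniform drive can amplify its spin texture. Stationary turbulence of this kind has been produced in spin-1 Bose-Einstein condensates (BECs) under radio frequency (rf) driving [1,2], and its energy spectrum has been measured [3].

Kim *et al.* [4] attributed this turbulence to chaos in the local spin dynamics, which is known to occur under resonant driving [5]. With the rf detuning modulated as $\delta_0+D\sin(2\pi\nu t+\phi)$, their simulations showed that the second moment of a spin ensemble reaches its Haar value, and that this stops near $\delta_0\simeq D$. They observed a corresponding threshold experimentally. Later simulations optimized the randomization time and found amplitudes at which sticky regions suppress randomization [6]. The evidence for Haar statistics thus concerns the second moment, finite times and selected parameters. Positive Lyapunov exponents would not settle the matter, since they allow invariant regions that trap an ensemble.

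In this Letter, we derive the transition from the equation of motion. In an asymptotic regime of slow and wide sweeps, we prove that the threshold is exactly $|\delta_0|=D$. The result covers all moments, arbitrarily long times, both signs of the spin interaction and every nonzero quadratic Zeeman energy. Proofs are given in the Supplemental Material.

The local spin state $\zeta\in\mathbb{CP}^2$ obeys [4]

$$
i\dot\zeta=\big[\delta(t)F_z-\Omega F_x+qF_z^2+\varepsilon_s\,\mathbf f\cdot\mathbf F\big]\zeta,\qquad \delta(t)=\delta_0+D\sin(\omega t+\phi).\tag{1}
$$

Here $\mathbf F$ are the spin-1 matrices, $\mathbf f=\zeta^\dagger\mathbf F\zeta$, $\Omega$ is the Rabi frequency, and $\omega=2\pi\nu=2\pi/T$. We fix the quadratic Zeeman energy $q\ne0$ and the interaction energy $\varepsilon_s\neq0$, and use units $\hbar=|\varepsilon_s|=1$. The one-period map $\mathcal M$ preserves the Haar measure $\mu$.

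Let an ensemble have initial density $w$ with respect to $\mu$. After $n$ periods, its $k$th moment $\rho^{(k)}_n$ is the ensemble average of $(\zeta\zeta^\dagger)^{\otimes k}$, which acts on a space of dimension $d_k=(k+1)(k+2)/2$. We define

$$
\Delta^{(k)}_n=\tfrac12\big\|\rho^{(k)}_n-\rho^{(k)}_{\rm Haar}\big\|_1,\qquad \chi^2=\int(w-1)^2d\mu .
$$

The *slow-sweep limit* is

$$
T\to\infty,\qquad \Omega\to\infty,\qquad \Omega^{-2}\ln T\to0,\tag{2}
$$

with $\delta_0/D$, $\Omega^2/(\omega D)>0$ and $\phi$ fixed, and $\delta(0)\neq0$. Physically, each passage through resonance is fast compared with spin mixing, while the interval between passages is long. Arrows and $o(1)$ refer to this limit unless stated otherwise.

Away from resonance, the motion is governed by the integrable Hamiltonian [7,8]

$$
H_0=q\,\zeta^\dagger F_z^2\zeta+\tfrac12\varepsilon_s|\mathbf f|^2 .
$$

Its invariant tori are labeled by $(f_z,H_0)$. Let $P$ denote averaging over these tori. For $|\delta_0|<D$, the drive crosses resonance twice per period. Each crossing tilts the spin by an angle $\beta$ given by the Landau-Zener formula [9],

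$$
\cos^2\frac\beta2=p=\exp\Big[-\frac{\pi\Omega^2}{2\omega\sqrt{D^2-\delta_0^2}}\Big].\tag{3}
$$

With $Y=e^{-i\beta F_y}$, we define a Markov operator on observables by $Kg=P[(Pg)\circ Y]$.

Splitting a sweep into kicks and free flights is the adiabatic-impulse picture [10]. Replacing a flight by a torus average is Chirikov's random-phase approximation [11]. Blumenthal justified the latter for the standard map over finite times [12], and we adapt his strategy of following stretched submanifolds. Here the approximation has to be derived from a smooth drive in four dimensions, and then extended to infinite times.

**Theorem 1.** *Let $|\delta_0|<D$.*

*(i) For every density $w$, continuous $g$ and fixed $n\ge1$,*

$$
\int w\,(g\circ\mathcal M^n)\,d\mu\to\int w\,K^{2n}g\,d\mu .
$$

*(ii) On functions of zero mean, $K$ has $L^2$ norm $1-\gamma$, where*

$$
2\kappa\,p(1-p)\le\gamma\le4p(1-p)\tag{4}
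$$

*and $\kappa>0$ depends only on $q/\varepsilon_s$. For every $k$,*

$$
\Delta^{(k)}_n\le\tfrac12\sqrt{d_k-1}\;\chi\,(1-\gamma)^{2n}+o(1).\tag{5}
$$

*(iii) For fixed $k$ and $N$, uniformly in the starting time $n_0\ge0$ and in $w$,*

$$
\frac1N\sum_{n=n_0+1}^{n_0+N}\big(\Delta^{(k)}_n\big)^2\le\Big[\frac{d_k-1}{4\gamma}+o(1)\Big]\frac{\chi^2}{N}.\tag{6}
$$

*For every density $w$, it follows that $\limsup_{N\to\infty}N^{-1}\sum_{n=1}^N\Delta_n^{(k)}\to0$. The infinite-time average of a continuous $g$ along single orbits converges in $L^2(\mu)$ to $\int g\,d\mu$.*

*(iv) The topological entropy of $\mathcal M$ is at least $4\ln T-O(1)$.*

Part (iii) holds however late the observation window is placed. In particular, any invariant region whose volume stays bounded away from zero acquires the moments of the Haar ensemble. Above the threshold, the behavior is the opposite.

**Theorem 2.** *Let $|\delta_0|>D$. On a set of Haar measure $1-o(1)$, all Lyapunov exponents vanish, and $f_z$ and $H_0$ stay within $T^{-1/2}$ of their initial values for all $n$. For every density $w$ and every $k\ge2$,*

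$$
\inf_n\Delta^{(k)}_n\ge\tfrac12\Big|\int wf_z^2\,d\mu-\tfrac16\Big|-o(1).\tag{7}
$$

For a narrow ensemble around the $m_F=0$ state, as used in Ref. [4], the bound (7) is close to $1/12$. The long-time distance from the Haar ensemble therefore jumps at $|\delta_0|=D$. Equations (3) and (4) show that the randomization rate vanishes with an essential singularity as the threshold is approached from below.

A second limit resolves the region where the two crossings merge. Put $t_*=(2/\omega^2D)^{1/3}$. Let $T\to\infty$ and $t_*\to0$, with $\tilde\Omega=\Omega t_*$, $\tilde\delta=(\delta_0-D)t_*$ and $\phi$ fixed, and with $t=0$ not a minimum of $\delta$. There is now one kick per period. Its probability $p$ is that of the parabolic level-crossing model [13], for which

$$
1-p=\pi^2\tilde\Omega^2\,\mathrm{Ai}^2(\tilde\delta)+O(\tilde\Omega^4).\tag{8}
$$

Whenever $0<p<1$, parts (i)–(iii) of Theorem 1 hold in this limit, with $K^n$ in place of $K^{2n}$ and with $\gamma/2$ in place of $\gamma$ in Eqs. (5) and (6). Randomization thus extends beyond $\delta_0=D$, and the threshold is rounded on the scale $(\omega^2D/2)^{1/3}$.

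We now turn to a two-dimensional BEC in a periodic box of side $L$. Its Gross-Pitaevskii equation is

$$
i\partial_t\Psi=\Big[-\frac{\nabla^2}{2M}+\delta(t)F_z-\Omega F_x+qF_z^2+g_n|\Psi|^2+g_s(\Psi^\dagger\mathbf F\Psi)\cdot\mathbf F\Big]\Psi.\tag{9}
$$

We take $\Psi(\mathbf r,0)=\sqrt{\bar n}\,X(\mathbf r/L)$, where $g_s\bar n=\varepsilon_s$ and $X$ is a smooth unit spinor field. We call $X$ *transversal* if $(f_z,H_0)\circ X$ has nonzero Jacobian almost everywhere. For analytic $X$, it suffices to check this at one point. An example is the weakly perturbed $m_F=0$ state $X\propto(a\cos2\pi r_1,\,1,\,a\cos2\pi r_2)$ with small $a\ne0$. Below, $|\nabla\zeta|$ is measured in the metric of $\mathbb{CP}^2$.

**Theorem 3.** *Let $X$ be transversal and $n\geq1$ be fixed. Take $L\to\infty$ and then the limit (2).*

*(i) If $|\delta_0|<D$, the spatial average of a continuous $g(\zeta)$ at time $nT$ tends to that of $(K^{2n}g)\circ X$. The latter tends to $\int g\,d\mu$ as $n\to\infty$. On all but a vanishing fraction of the area,*

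$$
L|\nabla\zeta|=T^{2n+1+o(1)} .
$$

*The kinetic energy is therefore amplified by at least $T^{4n+2-o(1)}$.*

*(ii) If $|\delta_0|>D$, the spatial average tends to that of $(Pg)\circ X$. On all but a vanishing fraction of the area, $L|\nabla\zeta|=T^{1+o(1)}$, with an exponent independent of $n$.*

A single smooth texture thus becomes Haar distributed in space, without noise in the drive or averaging over shots.

The theory makes a parameter-free prediction. Since $Kf_z=(2p-1)f_z$, the mean magnetization decays by the factor $(2p-1)^2$ per period. The limit is also independent of the phases accumulated between crossings, so interference dips such as those of Ref. [6] cannot persist in it.

For orientation, case II of Ref. [4] has $p\approx0.20$, and its rounding scale is about $110$ Hz. That scale is compatible with the mixing reported 50 Hz above $D$ in case III. The comparison is only indicative, because $\nu=60$ Hz is not slow compared with $\varepsilon_s/h=45$ Hz.

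Our results have three limitations. First, they are asymptotic, and we give no rate for the $o(1)$ terms. Second, they allow small islands at finite parameters and do not establish positive metric entropy, which has only recently been proved for the two-dimensional standard map [14]. Third, Theorem 3 describes the onset of turbulence, before dispersion matters, and not the stationary cascade.

In conclusion, a deterministic periodic drive randomizes a spin-1 condensate in all moments, and in the slow-sweep limit the threshold for this is exactly $|\delta_0|=D$. The mechanism is the alternation of Landau-Zener kicks with nonlinear dephasing. The next step is to follow the texture down to the spin healing length, where it feeds the cascade observed in Ref. [3].

---

# Supplemental Material

We write $\Phi_t$ for the flow of $H_0$, $Z_\alpha=e^{-i\alpha F_z}$, and $(I,\theta)$ for local action-angle variables. A torus is *good* if it is regular and the frequency map $I\mapsto u=\partial H_0/\partial I$ has invertible derivative there. Near a good torus, $(u,\theta)$ are coordinates. Positive constants $c,C$ do not change along the limit (2).

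### A. Invariant tori of the spin-mixing dynamics

**Lemma 1.** *Almost every level set of $(f_z,H_0)$ is a single good torus.*

*Proof.* Changing the sign of $H_0$ if necessary, take $\varepsilon_s=1$. Put $x=|\zeta_0|^2$, $m=f_z$, $\theta_s=\arg\zeta_1+\arg\zeta_{-1}-2\arg\zeta_0$ and $\varphi_s=(\arg\zeta_1-\arg\zeta_{-1})/2$. Then $H_0=m^2/2+h$, with

$$
h=q+x\Big[1-x-q+\sqrt{(1-x)^2-m^2}\,\cos\theta_s\Big].\tag{S1}
$$

The equations of motion $\dot x=-2\partial_{\theta_s}H_0$ and $\dot\varphi_s=-\partial_mH_0$ give [7]

$$
\dot x^2=4Q(x),\qquad \ddot x=2Q'(x),\qquad \dot\varphi_s=-m\Big[1-\frac{x\cos\theta_s}{\sqrt{(1-x)^2-m^2}}\Big],
$$

where

$$
Q(x)=x^2[(1-x)^2-m^2]-[h-(q+x)(1-x)]^2 .
$$

The polynomial $Q$ is a cubic with leading coefficient $-2q$.

At fixed $|m|<1$, the energy $h$ ranges over an interval $[h_-(m),h_+(m)]$ containing $q$. Let $B_\pm$ be the part of $\{h_-<h<h_+\}$ where $\pm(h-q)>0$, with the point $(m,h)=(0,0)$ removed. By Eq. (S1), $B_+$ lies over the interval of $m$ where $1+\sqrt{1-m^2}>q$, and $B_-$ lies over the interval where $1-\sqrt{1-m^2}<q$. Each set is therefore connected or empty. Together they contain almost all values of $(m,h)$.

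On $B_\pm$, $Q$ is positive somewhere in $(0,1)$, while $Q(0)=-(h-q)^2<0$ and $Q(1)=-m^2-h^2<0$. So $Q$ has exactly two roots $x_1<x_2$ in $(0,1)$, both simple. The variable $x$ is never stationary, so the flows of $f_z$ and $H_0$ are independent on the level set. The value of $x$ and the sign of $\dot x$ fix the state up to $Z_\alpha$. Hence the level set is one regular torus.

The Jacobian of the frequency map is analytic, so it suffices to find one point in each nonempty $B_\pm$ where it is nonzero. We use the segment of $m=0$ with $h$ strictly between $0$ and $q$. For $0<q<2$ we also use the segment $q<h<h_+(0)$. Each nonempty $B_\pm$ contains one of these segments.

Near these segments, the frequencies are, up to a constant linear transformation,

$$
u_1=-\langle\dot\varphi_s\rangle,\qquad u_2=2\pi/T_s,\qquad T_s=\int_{x_1}^{x_2}Q^{-1/2}dx ,
$$

where brackets denote a time average. Since $u_1=0$ at $m=0$, the Jacobian there equals

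$$
\partial_mu_1\,\partial_hu_2=\Big\langle1-\frac{x\cos\theta_s}{1-x}\Big\rangle\,\partial_hu_2 .\tag{S2}
$$

At $m=0$, the cubic is $qx^2(2-q-2x)$ for $h=q$, and $-q(1-x)^2(2x+q)$ for $h=0$.

As $h\to q$, the orbit shrinks to $x=0$ if $q<0$ or $q\ge2$. If $0<q<2$, it approaches a separatrix with $x\le1-q/2$ and spends almost all of its time near $x=0$. In both cases the first factor in Eq. (S2) tends to 1.

The period $T_s$ is not constant on any of the segments:

- For $0<q\le2$, it diverges as $h\to q$.
- For $-2\le q<0$, it diverges as $h\to0$.
- For $|q|>2$, its limits at the two ends are $\pi/\sqrt{q^2-2q}$ and $\pi/\sqrt{q^2+2q}$, which differ.

Thus $\partial_hu_2$ has only isolated zeros, and Eq. (S2) is nonzero at some $h$ near $q$. ∎

**Lemma 2.** *If $\sin\beta\ne0$, then on almost every torus the map $\theta\mapsto(f_z,H_0)\circ Y$ has nonzero Jacobian almost everywhere.*

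*Proof.* Up to a nonzero factor, this Jacobian is the determinant of the Poisson brackets of $(f_z,H_0)$ with $(f_z,H_0)\circ Y$. The second pair is the first pair with $\hat z$ replaced by an axis $\hat n$ at angle $\beta$ to it. The determinant is analytic on $\mathbb{CP}^2$, so one nonzero value suffices.

Take a polar state with real director $\mathbf d$. There $\mathbf f=0$, the differential of $|\mathbf f|^2$ vanishes, and $\zeta^\dagger(\hat n\cdot\mathbf F)^2\zeta=1-(\hat n\cdot\mathbf d)^2$. The bracket $\{f_z,f_n\}$ is zero. The two off-diagonal brackets are derivatives under rotations of $\mathbf d$. The determinant is

$$
\pm4q^2(\hat z\cdot\mathbf d)(\hat n\cdot\mathbf d)\,[\mathbf d\cdot(\hat z\times\hat n)]^2 ,
$$

which is nonzero for generic $\mathbf d$. ∎

### B. Reduction to flights and kicks

For $|\delta_0|<D$, let $s(t)$ be the distance from $t$ to the nearest zero of $\delta$. For $|\delta_0|>D$, put $s=T$. In both cases,

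$$
|\delta|\ge c\,\Omega^2s,\qquad|\dot\delta|\le C\Omega^2,\qquad|\ddot\delta|\le C\Omega^2/s .
$$

**Lemma 3.** *Where $s\ge1$, there is a $T$-periodic unitary $W(t)=1+O(1/\Omega s)$ such that $\xi=W^{-1}\zeta$ evolves under the Hamiltonian $H_0+E(t)f_z+h_1(\xi,t)$. Here $E$ is real, and $h_1$ is a polynomial of degree at most four in $\xi,\bar\xi$ with coefficients $O(\Omega^{-2}s^{-2})$.*

*Proof.* Put $\vartheta=\arctan(\Omega/\delta)$ and $E=\delta/\cos\vartheta$. Then $|\partial_t^j\vartheta|\le C/(\Omega s^{j+1})$ for $j=0,1,2$, and $|\dot E/E|\le C/s$. The rotation $e^{i\vartheta F_y}$ leaves $|\mathbf f|^2$ unchanged. It turns the one-body terms into $EF_z+qF_z^2+V$, with

$$
V=\dot\vartheta F_y+q\big[(\cos\vartheta\,F_z+\sin\vartheta\,F_x)^2-F_z^2\big].
$$

Both $V$ and $\dot V$ are $O(1/\Omega s)$, and the diagonal of $V$ is $O(\vartheta^2)$.

Define the anti-Hermitian matrix $S$ by $S_{jl}=-V_{jl}/[E(j-l)]$ for $j\ne l$ and $S_{jj}=0$. Take $W=e^{i\vartheta F_y}e^S$. The term $E[F_z,S]$ cancels the off-diagonal part of $V$. What remains is of order

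$$
\vartheta^2+\|S\|+\|\dot S\|+\|S\|\|V\|+|E|\|S\|^2 .
$$

Since $S$ and $\dot S$ are $O(\Omega^{-3}s^{-2})$, the claim follows. ∎

**Lemma 4.** *Let $\delta(t_c)=0$. Up to $o(1)$ in $C^1$, the evolution over $[t_c-1,t_c+1]$ equals $\Phi_1Z_aYZ_b\Phi_1$ for some phases $a,b$.*

*Proof.* Set $t_c=0$. Let $U(t)$ be the propagator of $\delta F_z-\Omega F_x$, with $U(-1)=1$.

Apply the transformation of Lemma 3 with $q=\varepsilon_s=0$ in the region $R/\Omega\le|t|\le1$, where $R\geq1$. Now $S=O(\Omega^{-3}s^{-3})$, the remainder is $O(\Omega^{-3}s^{-4})$, and $W=1+O(1/R)$. On any interval in this region, the propagator is therefore a $z$ rotation up to $O(1/R)$.

For $|t|\le R/\Omega$, use the time variable $\Omega t$. The equation converges to the Landau-Zener model with sweep rate $\omega\sqrt{D^2-\delta_0^2}/\Omega^2$ and unit Rabi frequency. Letting $R\to\infty$ and using Ref. [9] gives $U(1)=Z_aYZ_b+o(1)$, with $\beta$ as in Eq. (3).

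The spinor $U^{-1}\zeta$ evolves under $H_0\circ U(t)$, which is uniformly bounded with its derivatives in $\zeta$. For fixed $t<0$, this Hamiltonian is $H_0+o(1)$. For fixed $t>0$, it is $H_0\circ U(1)+o(1)$. Dominated convergence and Gronwall's inequality, applied to the flow and its derivative, give the claim. ∎

Between crossing windows, we remove $E(t)f_z$ by a $z$ rotation, which commutes with $\Phi_t$. Absorbing these rotations and the matrices $W$ into the neighboring maps, we obtain

$$
\mathcal M^n=G_{N+1}\mathcal F_NG_N\cdots\mathcal F_1G_1\mathcal F_0G_0 .\tag{S3}
$$

Here $N=2n$ for $|\delta_0|<D$, and $N=0$ for $|\delta_0|>D$.

The limits we will find do not depend on the rotation phases. We may therefore pass to subsequences along which all phases converge modulo $2\pi$. Then $G_0$ tends to the identity and $G_{N+1}$ to a $z$ rotation. The other $G_j$ converge in $C^1$ to maps $A_jYA_j'$, where $A_j$ and $A_j'$ translate the angles on each torus.

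Each *flight* $\mathcal F_j$ is the time-$\tau$ map of $H_0$ plus a polynomial perturbation, with $\tau$ of order $T$. Let $e(t)$ bound the coefficients of the perturbation, and put $d(t)=\min(t,\tau-t)$. Lemma 3 and Eq. (2) give

$$
\eta:=\int_0^\tau[1+d(t)]\,e(t)\,dt\le C\,\Omega^{-2}\ln T\to0 .\tag{S4}
$$

### C. Convergence to the Markov dynamics

**Lemma 5.** *Uniformly near a good torus, a flight changes $u$ by $O(\eta)$. In the coordinates $(u,\theta)$, its derivative satisfies*

$$
\tau^{-1}d\mathcal F=\begin{pmatrix}0&0\\ \mathbb 1&0\end{pmatrix}+o(1).
$$

*Proof.* We have $\dot u=O(e)$ and $\dot\theta=u+O(e)$, where the error terms are bounded in $C^1$. This gives the first claim and keeps the orbit in the chart.

Let $(U,\Theta)$ be a tangent vector of unit initial length, and put $b=\sup_t(|U|+|\Theta|)/(1+t)$. Integrating the variational equations gives

$$
|U(t)-U(0)|+|\Theta(t)-\Theta(0)-tU(0)|\le Cb\int_0^t(1+t-t')(1+t')\,e(t')\,dt' .
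$$

Since $(1+t-t')(1+t')\le(1+t)[1+d(t')]$, the right side is at most $Cb\eta(1+t)$. Hence $b\le C+Cb\eta$, so $b$ is bounded. Now set $t=\tau$ and divide by $\tau$. ∎

**Proposition.** *Let $X'$ denote maps from a square $\Sigma\subset\mathbb R^2$ to $\mathbb{CP}^2$ that converge in $C^1$, along the limit, to a transversal map $X$. Put $X_N=\mathcal F_NG_N\cdots G_1\mathcal F_0X'$. For continuous $g$,*

$$
\int_\Sigma g\circ X_N\to\int_\Sigma(K^NPg)\circ X ,\tag{S5}
$$

*and $\ln\|dX_N\|/\ln T\to N+1$ in measure on $\Sigma$.*

*Proof.* We use induction on $N$. By transversality and Lemmas 1 and 2, almost every $\mathbf r_0\in\Sigma$ has two properties. First, $X(\mathbf r_0)$ lies on a good torus $u=u_*$ on which the conclusion of Lemma 2 holds. Second, $A=d(u\circ X)(\mathbf r_0)$ is invertible.

Fix such a point and $R\geq1$, and let $\tau$ be the length of the first flight. Consider the magnified map

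$$
\mathbf y\mapsto\mathcal F_0X'(\mathbf r_0+\mathbf y/\tau),\qquad\mathbf y\in[-R,R]^2 .
$$

By Lemma 5, every subsequence has a further subsequence along which this map converges in $C^1$ to $\mathbf y\mapsto(u_*,\theta_*+A\mathbf y)$, for some $\theta_*$. If $N\ge1$, Lemma 2 shows that the composition of this limit with $G_1^\infty=\lim G_1$ is transversal.

We now apply the induction hypothesis, or the continuity of $g$ if $N=0$. The average of $g\circ X_N$ over the square $\mathbf r_0+\tau^{-1}[-R,R]^2$ tends to the $\mathbf y$ average of $\psi(u_*,\theta_*+A\mathbf y)$. Here $\psi=g$ for $N=0$, and $\psi=(K^{N-1}Pg)\circ G_1^\infty$ otherwise.

The parallelogram $A[-R,R]^2$ consists of whole periods of $\theta$, apart from a fraction $O(1/R)$. The limiting average is therefore

$$
P\psi(u_*)+O(1/R)=(K^NPg)(X(\mathbf r_0))+O(1/R),
$$

uniformly in $\theta_*$. We used here that angle translations do not affect $P$.

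Integrating the small-square averages over $\mathbf r_0$ reproduces $\int_\Sigma g\circ X_N$ up to $O(R/\tau)$. All these averages are bounded by $\sup|g|$. Fatou's lemma, followed by $R\to\infty$, gives Eq. (S5).

For the derivative, Lemma 5 gives the case $N=0$. For $N\ge1$, the induction hypothesis shows that the $\mathbf y$ derivative of $X_N$ has size $T^{N+o(1)}$ outside a vanishing fraction of the small square. The $\mathbf r$ derivative is $\tau$ times larger. Integrating the exceptional fraction over $\mathbf r_0$ completes the induction. ∎

*Proof of Theorem 1(i).* In a good chart, the squares $\theta=\text{const}$ in the $I$ plane are transversal. Equations (S3) and (S5), with Fubini's theorem, give the claim when $w$ is the normalized indicator of a box in such a chart. These indicators span a dense subspace of $L^1(\mu)$. ∎

### D. Spectral gap

Let $\Pi$ be the projection onto rotation-invariant functions, that is, functions of $\sigma=|\mathbf f|^2$. Each level set of $\sigma$ is one $SO(3)$ orbit, through a state $\zeta_\sigma$ of the form $(\cos a,0,\sin a)$ that depends continuously on $\sigma$.

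Under $\mu$, the vector $\mathbf f$ is isotropic and $f_z$ has density $1-|f_z|$. It follows that $\sigma$ is uniform on $[0,1]$. Thus $\mu$ is the law of $\mathcal R\zeta_\sigma$, with $\sigma$ uniform and $\mathcal R$ an independent Haar rotation.

**Lemma 6.** *There is $\kappa>0$, depending only on $q/\varepsilon_s$, such that $\|(1-P)\psi\|^2\ge\kappa\|\psi\|^2$ for every $\psi=\psi(\sigma)$ of zero mean.*

*Proof.* No orbit $\{\sigma=\sigma_0\}$ is invariant under $\Phi_t$. To see this, note that the interaction term acts as a spin rotation. Invariance would therefore make the vector field of $F_z^2$ tangent to the orbit, and by symmetry that of every $(\hat n\cdot\mathbf F)^2$. Together with the $F_i$, these matrices span all Hermitian matrices. Their vector fields span a four-dimensional space, whereas the orbit has dimension at most three.

For each $\sigma_0\in[0,1]$, we can thus choose $\mathcal R_0$ and $t_1>0$ with $\sigma(\Phi_{t_1}\mathcal R_0\zeta_{\sigma_0})\ne\sigma_0$. Let $\sigma$ lie in a small interval $J$ around $\sigma_0$, and let $\mathcal R$ be near $\mathcal R_0$. Then the path $t\mapsto\sigma(\Phi_t\mathcal R\zeta_\sigma)$, $0\le t\le t_1$, covers a fixed interval $J'$ at bounded speed. Hence

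$$
\int_J\!\int_{J'}|\psi(\sigma)-\psi(\sigma')|^2d\sigma'd\sigma\le C\int_0^{t_1}\|\psi-\psi\circ\Phi_t\|^2dt\le4Ct_1\|(1-P)\psi\|^2 .
$$

The last step uses the invariance of $P\psi$ under $\Phi_t$.

So on $J$, the function $\psi$ is within $C\|(1-P)\psi\|$ of a constant in $L^2$. Finitely many overlapping intervals $J$ cover $[0,1]$. Comparing the constants on the overlaps gives the same estimate on $[0,1]$. ∎

*Proof of Theorem 1(ii).* Lemma 6 says that $\|P\Pi\|^2\le1-\kappa$ on zero-mean functions. Taking adjoints gives $\|g-\Pi g\|^2\ge\kappa\|g\|^2$ for every zero-mean $g=Pg$.

Such a $g$ is invariant under $z$ rotations. Let $g_\ell$ be its component of angular momentum $\ell$ under $SO(3)$, so that $g_0=\Pi g$. On $z$-invariant functions of angular momentum $\ell$, rotating by $Y$ and averaging over $z$ rotations multiplies by the Legendre polynomial $L_\ell(\cos\beta)$. Therefore $K$ is self-adjoint, and

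$$
\langle g,Kg\rangle=\sum_{\ell\geq0}L_\ell(\cos\beta)\|g_\ell\|^2 .
$$

For $\ell\ge2$, Laplace's integral gives

$$
|L_\ell(\cos\beta)|\le\frac1\pi\int_0^\pi(1-\sin^2\!\beta\,\sin^2\!\alpha)^{\ell/2}d\alpha\le1-\tfrac12\sin^2\beta .
$$

The final bound also holds for $L_1=\cos\beta$. Since $\sin^2\beta=4p(1-p)$, we obtain

$$
|\langle g,Kg\rangle|\le[1-2\kappa p(1-p)]\|g\|^2 .
$$

Conversely, $Kf_z=(2p-1)f_z$ gives $\gamma\le2\min(p,1-p)\le4p(1-p)$. This proves Eq. (4).

Let $g_a$ be the components of $(\zeta\zeta^\dagger)^{\otimes k}-\rho^{(k)}_{\rm Haar}$ in an orthonormal Hermitian basis. They have zero mean, and $\sum_a\|g_a\|^2=1-1/d_k$. Comparing the trace and Hilbert-Schmidt norms gives

$$
\big(\Delta^{(k)}_n\big)^2\le\frac{d_k}4\sum_a\langle w-1,\;g_a\circ\mathcal M^n\rangle^2 .\tag{S6}
$$

Part (i) now yields Eq. (5). ∎

### E. Long-time randomization and entropy

*Proof of Theorem 1(iii).* Let $g$ be real and continuous with zero mean, and put $v_n=g\circ\mathcal M^n$. Because $\mathcal M$ preserves $\mu$, the Gram matrix of $v_{n_0+1},\dots,v_{n_0+N}$ has entries $c_{|i-j|}$, where $c_j=\langle g,v_j\rangle$. It does not depend on $n_0$.

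By parts (i) and (ii), its norm is at most

$$
\sum_{|j|<N}|c_{|j|}|\le\frac{1+(1-\gamma)^2}{1-(1-\gamma)^2}\|g\|^2+o(1)\le\frac{\|g\|^2}{\gamma}+o(1).\tag{S7}
$$

For any vector $v$, the sum $\sum_n\langle v,v_n\rangle^2$ is at most $\|v\|^2$ times the norm of the Gram matrix. Taking $v=w-1$ and using Eq. (S6) gives Eq. (6).

To bound the infinite-time average, divide time into blocks of length $N$ and apply Eq. (6) to each. Take the limit (2), and then $N\to\infty$. A general density can be approximated in $L^1$ by a bounded one. This changes every $\Delta_n^{(k)}$ by at most half the $L^1$ error.

Finally, the infinite-time average $g^*$ is the orthogonal projection of $N^{-1}\sum_{n=1}^Nv_n$ onto the invariant functions, for every $N$. Equation (S7) gives $\|g^*\|^2\le[\|g\|^2/\gamma+o(1)]/N$, so $\|g^*\|\to0$. ∎

*Proof of Theorem 1(iv).* Choose a state $z_0$ such that $z_0$ and $z_1=Z_\pi Yz_0$ lie on good tori $\mathcal T_0$ and $\mathcal T_1$, and the Jacobian of Lemma 2 is nonzero at both. Almost every $z_0$ qualifies. Then $Yz_0\in\mathcal T_1$ and $Yz_1=Z_\pi z_0\in\mathcal T_0$.

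Start the period at the end of a crossing window. This conjugates $\mathcal M$ to a product of two flights and two kicks. It suffices to argue along subsequences on which the kicks converge.

By the inverse function theorem, there are balls $\mathcal B_j$ about the frequencies of $\mathcal T_j$ with the following property. Any surface sufficiently $C^1$-close to $\mathcal T_j$ contains a piece that the corresponding kick maps onto a graph $\theta(u)$ over $\mathcal B_{1-j}$. The slope of that graph is at most a fixed constant $C_0$.

Take any graph of slope at most $C_0$ over $\mathcal B_j$, and restrict it to a small fixed concentric ball. By Lemma 5, the flight maps $u$ to a lifted angle with derivative $\tau[\mathbb 1+o(1)]$. The image therefore contains at least $cT^2$ disjoint sheets, each covering all angles and $C^1$-close to $\mathcal T_j$. The kick turns a piece of each sheet into a graph over $\mathcal B_{1-j}$.

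After $n$ periods, the area of the original graph has grown to at least $c(cT^2)^{2n}$. By Yomdin's theorem [15], the exponential growth rate of the area of a smooth disk under a $C^\infty$ map of a compact manifold is at most the topological entropy. ∎

### F. The regular regime

We use the following form of the KAM theorem for maps [16]. Let $B$ be symmetric and invertible, and consider $(J,\theta)\mapsto(J,\theta+a+BJ)$ on a fixed complex neighborhood of $\{|J|\le2\}\times\mathbb T^2$. Every sufficiently close real-analytic exact symplectic map has invariant Lagrangian tori in this domain, with quasiperiodic motion. They cover $\{|J|\le1\}\times\mathbb T^2$, except for a set whose measure tends to zero with the perturbation.

*Proof of Theorem 2.* Lemma 3 holds at all times, with $h_1=O(\Omega^{-2}T^{-2})$. Fix a good torus $I_*$, and put $J=T(I-I_*)$, $t'=t/T$ and $B=\partial_I^2H_0(I_*)$. The chart is analytic and $h_1$ is polynomial. On a fixed complex neighborhood we therefore have

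$$
\frac{dJ}{dt'}=O(\Omega^{-2}),\qquad\frac{d\theta}{dt'}=a'(t')+BJ+O(T^{-1}) .
$$

The drift $a'$ comes from $u(I_*)$ and $Ef_z$. It is real and independent of $(J,\theta)$, so it does not affect the estimates.

The one-period map is exact symplectic and equals $(J,\theta+a+BJ)+o(1)$. Along subsequences, $a$ converges modulo $2\pi$. Hence invariant tori fill a fraction $1-o(1)$ of the cell $|I-I_*|\le1/T$.

On these tori the Lyapunov exponents vanish and $I$ varies by $O(1/T)$. The unitary $W$ preserves $\mu$ and changes $f_z$ and $H_0$ by $O(1/\Omega T)$. By Lemma 1, almost every $I_*$ is good. Integrating the uncovered fraction over $I_*$, with dominated convergence, proves the first assertion.

The ensemble average of $f_z^2$ is thus conserved up to $o(1)$, uniformly in $n$. Its Haar value is $1/6$, and it is the expectation of $F_z\otimes F_z$, an operator of norm one. This gives Eq. (7) for $k=2$. Partial traces cannot increase the trace distance, so Eq. (7) holds for all $k\ge2$. ∎

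### G. The threshold region

In the second limit, let $s$ be the distance to the nearest minimum of $\delta$. Then

$$
\delta=\tilde\delta/t_*+D(1-\cos\omega s).
$$

For $s\ge Rt_*$ with $R$ large, we have $\delta\ge cs^2/t_*^3$ and $|\partial_t^j\vartheta|\le Ct_*^2/s^{2+j}$ for $j=0,1,2$.

For $s\ge1$, the transformation of Lemma 3 leaves a remainder $O(t_*^4/s^4)$. Hence $\eta=O(t_*^4)\to0$ in Eq. (S4).

In the proof of Lemma 4, the linear propagator on $Rt_*\le|t|\le1$ is now a $z$ rotation up to $O(R^{-2})$. For $|t|\le Rt_*$, in the variable $y=t/t_*$, its spin-1/2 form converges to the propagator of

$$
i\,\partial_y\psi=\tfrac12\big[(\tilde\delta+y^2)\sigma_z-\tilde\Omega\sigma_x\big]\psi .
$$

This is the parabolic model [13]. We let $p$ be its probability of remaining in the initial state. The transition amplitude is odd in $\tilde\Omega$. Its first-order term has modulus

$$
\frac{\tilde\Omega}2\Big|\int e^{i(\tilde\delta y+y^3/3)}dy\Big|=\pi\tilde\Omega\,|\mathrm{Ai}(\tilde\delta)| ,
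$$

which gives Eq. (8).

Equation (S3) therefore holds with $N=n$. The proofs of Theorem 1(i)–(iii) use only Eqs. (S3) and (S4) and the condition $0<p<1$, so they apply here. The constants change through $(1-\gamma)^n\le(1-\gamma/2)^{2n}$ and $\sum_{j\in\mathbb Z}(1-\gamma)^{|j|}\le2/\gamma$.

### H. Long-wavelength limit of the Gross-Pitaevskii equation

*Proof of Theorem 3.* Write $\Psi=\sqrt{\bar n}\,\psi(\mathbf r/L,t)$. On the unit torus, the kinetic term of Eq. (9) becomes $-\nabla^2/(2ML^2)$. Without this term, the solution $\psi^0$ is smooth and has unit modulus. Up to a spatially uniform phase, it solves Eq. (1) at each point.

The Sobolev space $H^3(\mathbb T^2)$ is an algebra, and the free Schrödinger group preserves its norm. For fixed drive parameters and $0\le t\le nT$, Duhamel's formula gives

$$
\|\psi-\psi^0\|_{H^3}(t)\le C'L^{-2}+C'\int_0^t\|\psi-\psi^0\|_{H^3}\,dt' ,
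$$

as long as the left side is at most one. The constant $C'$ depends on the drive, on $n$ and on $X$, but not on $L$. By Gronwall's inequality, the solution exists on $[0,nT]$ for large $L$ and converges to $\psi^0$ in $H^3\subset C^1$.

The texture at time $nT$ therefore converges in $C^1$ to $\mathcal M^n\circ X$. The Proposition, with $N=2n$ or $N=0$, gives the stated averages and gradients. The bound on the kinetic energy follows from $|\nabla\Psi|^2\ge|\Psi|^2|\nabla\zeta|^2$.

Transversality makes the spatial distribution of $(f_z,H_0)\circ X$ absolutely continuous. For $n\geq1$, the spatial average of $(K^{2n}g)\circ X$ thus equals $\int w\,K^{2n}g\,d\mu$ for some density $w$ independent of $n$. Approximate $w$ in $L^1$ by bounded densities and use Eq. (4). The average then tends to $\int g\,d\mu$ as $n\to\infty$. ∎
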